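# Exact localization length of a free chain weakly coupled to an Anderson insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free chain becomes localized when it is coupled to a disordered one. We determine its localization length $\xi$ rigorously to leading order in the coupling $t_v$, for any disorder strength and any nonzero hopping in the disordered chain. Where the spectra overlap, $\xi^{-1}$ is proportional to $t_v^2$ times the averaged spectral function of the disordered chain. Where they do not, it is proportional to $t_v^4$ times a backscattering variance. Both coefficients are strictly positive. The same laws hold for a free chain attached to a strongly disordered lattice of any dimension, for which we also prove pure point spectrum. The proof rests on an exact reduction to $2\times2$ transfer matrices.

---

A random potential localizes the states of a chain [1]. For hopping $t$ and a weak potential uniform in $[-V/2,V/2]$, the inverse localization length is $\xi_0^{-1}(E)=V^2/(96t^2-24E^2)$ [2]. Lin and Gong [3] asked what happens when the disorder sits on a second chain, with hopping $t_1$, and the free chain is shifted in energy by $\Delta$. Outside the spectrum of the disordered chain they found

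$$\xi^{-1}(E)\simeq (t_v/\Delta)^4\,\xi_0^{-1}(E-\Delta).\tag{1}$$

Their derivation assumes $t_1=0$ and $|\Delta|\gg V$. They treated $t_1\ne0$ numerically. In the overlapped regime they observed a much shorter length but gave no formula for it.

Other work leaves this question open. For $t_1=t$, localization follows from the theorem of Macera and Sodin [4], which does not estimate $\xi$. The ladder solution of Xie, Kravtsov and Müller [5] and the strip expansion of Schulz-Baldes [6] take the disorder to zero at fixed coupling. For $t_1=0$ the problem is scalar, and the side-coupled levels act as Fano defects [7] that produce a Cauchy-tailed potential of Lloyd type [8]. At fixed $V$ and $t_1\ne0$, however, the induced potential is nonlocal and correlated. In the overlapped regime it has no first moment.

Here we solve this case, and we allow the disordered system, called the host, to have any dimension $d$. Its Hamiltonian $h$ on $\mathbb Z^d$ has nearest-neighbor hopping $t_1\neq0$ and independent potentials $V_x$ uniform in $[-V/2,V/2]$. Its spectrum is $[-E_*,E_*]$, where $E_*=V/2+2d|t_1|$. Site $n$ of the free chain is coupled by $t_v$ to the axis site $(n,0,\dots,0)$, also written $n$. The model of Ref. [3] is $d=1$.

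Take $t>0$ and $E=\Delta+2t\cos k$ with $0<k<\pi$, and let $v=2t\sin k$. With $g(z)=(z-h)^{-1}$, define

$$A(E)=-\frac1\pi\,\mathrm{Im}\sum_n e^{-ikn}\lim_{\varepsilon\downarrow0}\mathbb E\,g(n,0;E+i\varepsilon),$$

and, for $|E|>E_*$,

$$S(E)=\lim_{L\to\infty}\frac{\mathrm{Var}F_L}{L},\qquad F_L=\sum_{m,n=1}^Le^{-ik(m+n)}g(m,n;E).$$

Both quantities refer to the isolated host. Let $\mathcal T_L$ be the transmission probability of the infinite free chain when the host is restricted to $\Lambda_L=[1,L]\times[-L,L]^{d-1}$.

***Theorem:*** *Let $d=1$ and $V>0$, or let $d\ge2$ and $V>32d^2|t_1|$. For small $t_v\ne0$, the limit $\gamma=\xi^{-1}=-\lim(2L)^{-1}\ln\mathcal T_L$ exists almost surely and is nonrandom. For $d=1$ it is the smallest nonnegative Lyapunov exponent of the coupled chains.*

*(a) For some $\alpha=\alpha(d)>0$, uniformly on compact subsets of the band $|E-\Delta|<2t$,*

$$\gamma(E)=\frac{\pi A(E)}{v}\,t_v^2+O(|t_v|^{2+\alpha}).\tag{2}$$

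*The function $A$ is continuous. It is positive for $|E|<E_*$ and zero otherwise.*

*(b) If $|E|>E_*$, then $0<S(E)<\infty$ and*

$$\gamma(E)=\frac{S(E)}{2v^2}\,t_v^4+O(t_v^6\ln^4|t_v|).\tag{3}$$

*This includes the band center $E=\Delta$.*

*(c) Let $I$ be a compact interval inside the band that avoids $\pm E_*$ and $\Delta$. For small $t_v\neq0$, the infinite coupled system almost surely has pure point spectrum in $I$.*

***Model and methods:*** Constants $c,C>0$ may change between lines and do not depend on $t_v$. A subscript $\Lambda$ denotes restriction to $\Lambda$, with resolvents extended by zero. All boxes meet the axis, and a layer is a set $\{x_1=n\}$.

We use the following known facts about the host.

1. For $0<s<1$, $\mathbb E|g_\Lambda(x,x';z)|^s\le C_se^{-c_s|x-x'|}$, uniformly in $\Lambda\subset\mathbb Z^d$ and bounded $z$ [9–11].
2. For an interval $I$, the average of $1_I(h_\Lambda)(x,x)$ over $V_x$ alone is at most $|I|/V$ [10].
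3. The probability that $h_\Lambda$ has at least two eigenvalues in $I$ is at most $C|\Lambda|^2|I|^2$ [11].
4. For $d=1$, every fixed nonzero vector grows under the host transfer matrices at the same rate $\gamma_h>0$ [12].

The resolvent identity, Cauchy–Schwarz and interpolation in $s$ turn fact 1 into

$$\mathbb E|(g_\Lambda-g_{\Lambda'})(x,x')|^s\le C_se^{-c_s[|x-x'|+\mathrm{dist}(x,\Lambda\setminus\Lambda')]},\qquad\Lambda'\subset\Lambda.\tag{4}$$

Let $\psi$ and $t_v\phi$ be the chain and host components of a real solution. Put $\kappa=2t_v^2/v$, and define $\eta_n\in\mathbb C$ by $\psi(m)=\mathrm{Im}(e^{ikm}\eta_n)$ for $m=n,n+1$. The Schrödinger equation becomes

$$(E-h)\phi=\psi+f,\qquad \eta_n=\eta_{n-1}-\kappa e^{-ikn}\phi(n).\tag{5}$$

Here $\psi$ is placed on the axis. The source $f$ is zero except in the proof of (c).

Identify $\mathbb C$ with $\mathbb R^2$, and let $J$ be multiplication by $i$. On the axis define

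$$(Uy)(n)=\mathrm{Im}(e^{ikn}y),\qquad K(n,m)=1_{n>m}\sin k(n-m).$$

Then $JU^{\mathsf T}\phi=-\sum_n e^{-ikn}\phi(n)$ and $K^{\mathsf T}=K+UJU^{\mathsf T}$.

For a finite host box put $R=(E-h+\kappa K)^{-1}$, which exists almost surely. If $y$ and $y_{\rm out}$ are the values of $\eta$ to the left and right of the box, Eq. (5) gives

$$\phi=R(Uy+f)=R^{\mathsf T}(Uy_{\rm out}+f),\qquad y_{\rm out}=y+\kappa JU^{\mathsf T}\phi.\tag{6}$$

The transfer matrix is therefore $T=1+\kappa JU^{\mathsf T}RU$. Conservation of the Wronskian gives $\det T=1$, and the transmission is $4/(\|T\|+\|T\|^{-1})^2$.

Now build the box one layer at a time. Let $R_n,\phi_n,y_n$ be the resolvent, solution and output when only the layers up to $n$ are present. Let $P_n$ project on layer $n$. On these layers,

$$(E-h+\kappa K)(\phi_n-\phi_{n-1})=P_n(Uy_{n-1}+f+h\phi_{n-1}).$$

Inserting the second form of $\phi_{n-1}$ from Eq. (6) gives

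$$\phi_n-\phi_{n-1}=X_n(Uy_{n-1}+f),\qquad X_n=R_nP_n(1+hR_{n-1}^{\mathsf T}),\tag{7}$$

$$y_n=M_ny_{n-1}+\kappa JU^{\mathsf T}X_nf,\qquad M_n=1+\kappa JU^{\mathsf T}X_nU.\tag{8}$$

Thus $T$ is exactly a product of matrices $M_n\in SL(2,\mathbb R)$. Each resolvent enters only through the columns in its last layer, and these are local.

*Lemma 1.* There is $\sigma>0$ such that the following holds for small $\kappa$. If the boxes $\Lambda'\subset\Lambda$ end at the same layer and $x'\in\Lambda'$ lies in that layer, then

$$\mathbb E|R_\Lambda(x,x')|^\sigma\le Ce^{-c|x-x'|},\qquad \mathbb E|(R_\Lambda-R_{\Lambda'})(x,x')|^\sigma\le Ce^{-c\,\mathrm{dist}(x',\Lambda\setminus\Lambda')}.$$

For $|E|>E_*$ these bounds hold for every realization.

*Proof for $d\ge2$ or $|E|>E_*$.* Use $\ell^1$ distances and the subadditive function

$$\rho(x,x')=|x_\perp-x'_\perp|+\max\{x_1'-x_1,(x_1'-x_1)/2\}.$$

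It is negative on the support of $K$, where $\rho(n,m)=-(n-m)/2$. The Schur formula and averaging over $V_x$, as in Ref. [9], give

$$\mathbb E|R_\Lambda(x,x')|^{1/2}\le\sqrt{8/V}\Big[\delta_{xx'}+\sum_{u\ne x}|(h-\kappa K)(x,u)|^{1/2}\,\mathbb E|R_{\Lambda\setminus x}(u,x')|^{1/2}\Big].$$

Weighted by $e^{c\rho}$, the kernel has row sums at most $\sqrt{8/V}\,(2d\sqrt{|t_1|}e^c+C\sqrt\kappa)$. For $V>32d^2|t_1|$ this is below $1$ if first $c$ and then $\kappa$ are small. Iteration gives $\mathbb E|R_\Lambda(x,x')|^{1/2}\le Ce^{-c\rho(x,x')}$ for all $x,x'$.

For $|E|>E_*$, the Neumann series in $h/E$ makes $g_\Lambda$ decay exponentially in every realization. The series $R=\sum_j(-\kappa gK)^jg$ then converges in the weighted row-sum norm, which gives the same bound without averaging.

The first claim follows because $\rho(x,x')=|x-x'|$ for $x'$ in the last layer. For the second, take $x\in\Lambda'$, the other case being covered by the first claim. The difference equals $\sum R_\Lambda(x,u)t_1R_{\Lambda'}(u',x')$, summed over bonds with $u\in\Lambda\setminus\Lambda'$ and $u'\in\Lambda'$. Apply Cauchy–Schwarz and $\rho(x,u)+\rho(u',x')\ge|u-x'|/2-1$.

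*Proof for $d=1$.* Equation (5) propagates $\Psi_n=(\phi(n+1),\phi(n),e^{ikn}\eta_n)\in\mathbb R^4$ by independent, identically distributed matrices. These and their inverses are bounded and continuous in $(\kappa,E)$, also at $\kappa=0$. For $\kappa>0$ they are the ladder transfer matrices in another basis.

Four consecutive values of $\phi$ determine $\psi$ at two adjacent sites, and hence determine $\Psi$. So there is a first $j\in\{1,\dots,4\}$ with $|\phi(j)|\ge c|\Psi_0|$. The event $\{j=i\}$ depends only on potentials before $i$. We use this twice.

First, $\phi(5)$ is multi-affine in $V_j,\dots,V_4$, with top coefficient $\phi(j)(-t_1)^{j-5}$. Since $\mathbb E|aV_x+b|^{-1/2}\le C|a|^{-1/2}$,

$$\mathbb E\big(|\Psi_4|/|\phi(5)|\big)^{1/2}\le C.\tag{9}$$

Second, let $\kappa=0$ and let $W$ be the $m$-step product. The host part of $W\Psi_0$ is affine in $V_j$. Its slope is $-\phi(j)/t_1$ times the host product over $(j,m]$ applied to $(1,0)$. Using $\mathbb E\ln|aV_j+b|\ge\ln|a|-C$ and fact 4,

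$$\inf_{|\Psi|=1}\mathbb E\ln|W\Psi|\ge\gamma_hm-o(m).$$

At $\kappa=0$ the matrices are block triangular. Their exponents are those of the diagonal blocks [12], namely $\pm\gamma_h,0,0$. Hence $\mathbb E\ln\|\wedge^2W\|=\gamma_hm+o(m)$.

For a fixed large $m$, the two variables $1/|W\Psi|$ and $\|\wedge^2W\|/(|W\Psi||W\Psi'|)$ therefore have mean logarithm below $-2$, for all unit $\Psi,\Psi'$. By continuity the means stay below $-1$ for small $\kappa$ and nearby $E$. The logarithms are bounded, so both $\sigma$-th moments are below $e^{-\sigma/2}$ for small $\sigma$. Iterating, as in Le Page's contraction argument [13], gives

$$\mathbb E(|\Psi_0|/|\Psi_n|)^\sigma\le Ce^{-cn},\qquad \mathbb E|\sin\angle(\Psi_n,\Psi_n')|^\sigma\le Ce^{-cn}.\tag{10}$$

Let $\Psi$ start from $(1,0,0)$ at the left end of $\Lambda$, and call its host component $\chi$. If $n$ is the last site, then $R_\Lambda(x,n)=\chi(x)/[t_1\chi(n+1)]$. Equations (9) and (10) give the first claim after reducing $\sigma$. For boxes shorter than four sites, use $j=1$ in the proof of Eq. (9).

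Also, $\chi(x)$ is a linear functional of $\Psi_n$ with norm at most $C^{n-x}$. So for $x\in\Lambda'$,

$$|(R_\Lambda-R_{\Lambda'})(x,n)|\le C^{n-x+1}|\sin\angle(\Psi_n,\Psi_n')|\frac{|\Psi_n||\Psi_n'|}{|\chi(n+1)\chi'(n+1)|}.$$

Use this when $n-x$ is a sufficiently small fraction of $|\Lambda'|$, and use the first claim otherwise. ∎

By Lemma 1, after reducing $\sigma$, two boxes that agree within distance $r$ of site $n$ satisfy

$$\mathbb E\|M_n^\Lambda-M_n^{\Lambda'}\|^\sigma\le Ce^{-cr},\qquad \mathbb E\|M_n^\Lambda-1\|^\sigma\le C\kappa^\sigma.\tag{11}$$

From now on $X_n$ and $M_n$ denote the infinite-volume limits. They depend only on layers up to $n$, and $e^{ikn}M_ne^{-ik(n-1)}$ is stationary and ergodic. Let $\gamma$ be the Lyapunov exponent of $\Pi_n=M_n\cdots M_1$. By Eq. (11), $\gamma=O(\kappa^\sigma)$.

This is the $\gamma$ of the Theorem. Put $\delta M_n=M_n^{\Lambda_L}-M_n$. By Eq. (11) and Borel–Cantelli, $\sup_{L\ge n}\|\delta M_n\|$ almost surely decays exponentially, at a rate independent of $\kappa$. We have the ordered product

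$$T_{\Lambda_L}=\Pi_L\prod_n(1+\Pi_n^{-1}\,\delta M_n\,\Pi_{n-1}).\tag{12}$$

Since $\gamma$ is small, the product over $n$ is bounded in $L$. It has determinant one, so $L^{-1}\ln\|T_{\Lambda_L}\|\to\gamma$.

For $d=1$, the symplectic complement of $\Psi$ consists of the solutions whose host component vanishes just left of the box. Modulo $\Psi$, each has one representative with $\phi(n+1)=0$, and $M_n$ is the induced map on this quotient. As the left end recedes, Eq. (10) makes the direction of $\Psi$ converge to an equivariant line with exponent $\gamma_+\ge c$. The four ladder exponents are thus $\pm\gamma_+$ and $\pm\gamma$, with $\gamma<\gamma_+$.

Finally, take $y_0$ uniform on the unit circle, independent of the disorder, and set $y_n=\Pi_ny_0$. Averaging over $y_0$ gives $\ln\|\Pi_n\|+O(1)$, so

$$\gamma=\lim n^{-1}\,\mathbb E\ln|y_n|.\tag{13}$$

***Resonant localization in the overlapped regime:*** Here $\gamma$ is dominated by rare host levels within $O(\kappa)$ of $E$. We integrate over them by shifting all potentials in a box $Q$ together, a device due to Wegner [14].

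Let $e$ be any quantity that increases by $u$ when every $V_x$ does. Let $\mathbb E_x^\pm$ be the average with $V_x$ frozen at $\pm V/2$. Integration along the diagonal direction of the cube of potentials gives

$$\mathbb E\,\Phi'(E-e)=V^{-1}\sum_{x\in Q}(\mathbb E_x^--\mathbb E_x^+)\,\Phi(E-e),\tag{14}$$

where $\Phi$ may also depend on the differences $V_x-V_{x'}$. In particular,

$$\mathbb P(|E-e|\le u)\le2|Q|u/V.\tag{15}$$

Let $|Q|\ge2$, and let $e_j$ be the eigenvalues of $h_Q$. The eigenvalue equation at a neighbor of $x$ shows that every normalized eigenvector has weight at least $c$ off $x$. Fact 2 at the other sites then bounds the $\mathbb E_x^\pm$-density of eigenvalues by $C|Q|$. Hence

$$\mathbb E_x^\pm\sum_j|z-e_j|^{-1/2}\le C|Q|.\tag{16}$$

*Lemma 2.* The averages $G_Q=\mathbb Eg_Q$ and $G(m-n)=\mathbb Eg(m,n)$ extend continuously from $\mathrm{Im}\,z>0$ to real $z$. For axis sites $m,n\in Q$,

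$$|G(m-n)|\le Ce^{-c|m-n|},\qquad|G_Q(m,n)-G(m-n)|\le Ce^{-c|m-n|-c\,\mathrm{dist}(m,Q^c)}.$$

*Proof.* Take logarithms with argument in $[0,\pi]$. Equation (14) gives

$$G_Q(z)=V^{-1}\sum_x(\mathbb E_x^--\mathbb E_x^+)\log(z-h_Q).\tag{17}$$

By Eq. (16), this is Hölder-$\frac12$ up to the real axis, with constant $C|Q|^2$.

Put $Q_N=Q\cap(m+[-N,N]^d)$ for $N\ge1$. By Eq. (4) with $s=\frac12$ and $\|g\|\le1/\mathrm{Im}\,z$, the increment $(G_{Q_{N+1}}-G_{Q_N})(m,n)$ is $O(e^{-cN/2})$ when $\mathrm{Im}\,z\ge e^{-cN}$. Hölder continuity extends an exponential bound down to the real axis. The increments vanish for $N+1<|m-n|$, and they equal those of $\mathbb Z^d$ for $N+1<\mathrm{dist}(m,Q^c)$. Summing them, as in the volume expansion of Ref. [15], proves the lemma. ∎

It follows that $A$ is continuous. It vanishes for $|E|\ge E_*$, because $g$ is real outside the spectrum.

Set $\ell=\lfloor\kappa^{-\alpha}\rfloor$ and $r=\lceil\ln^2\kappa\rceil$. The exponents in the powers $\ell^C$ below depend only on $d$. We fix $\alpha$ so small that all these powers are at most $\kappa^{-1/100}$.

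Call an event *negligible* if its probability is $O(\ell^C\kappa^{9/8})$. Call a variable *tame* if its $L^{20}$ norm is $O(\ell^C)$. By Hölder's inequality, a tame variable contributes $O(\kappa)$ on a negligible event.

*Lemma 3.* Let $Q=(p,p+q]\times[-\ell,\ell]^{d-1}$ with $2\le q\le\ell$. Then $\ln\|T_Q\|$ is tame and $\{\|T_Q\|>\kappa^{-1/8}\}$ is negligible. Uniformly in fixed unit $y$,

$$\mathbb E\ln|T_Qy|=q\pi\kappa A/2+O(\kappa).\tag{18}$$

*Proof.* Let $\omega(n)=e^{ikn}y$ on the axis of $Q$. Equation (6) gives $T_Qy/y=1-\kappa\,\omega^*R\,\mathrm{Im}\,\omega$, and therefore

$$\frac{T_Qy}{y}=\frac{\det(E-h_Q-\kappa B_1)}{\det(E-h_Q-\kappa B_0)},\qquad B_0=-K,\quad B_1=-K+(\mathrm{Im}\,\omega)\,\omega^*.\tag{19}$$

Let $B$ be either matrix, so $\|B\|\le C\ell$. Applying Eq. (15) to the ordered real parts of the eigenvalues of $h_Q+\kappa B$ shows that both log-determinants are tame.

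Choose a real orthonormal eigenbasis of $h_Q$ that depends only on potential differences. In this basis put $\zeta_j=\kappa B_{jj}$ and $D_j=E-e_j-\zeta_j$. We have $\mathrm{Im}\,\zeta_j\le0$, since $K$ is real and $\mathrm{Im}[(\mathrm{Im}\,w)\bar w]=-(\mathrm{Im}\,w)^2$. Let $D_*=\min|D_j|$. By Eq. (15), $\mathbb P(D_*\le u)\le\ell^Cu$.

Write the determinant as $(1+Y)\prod_jD_j$. Expansion in principal minors and Hadamard's inequality give

$$|Y|\le\sum_{|\mathcal J|\ge2}\ \prod_{j\in\mathcal J}\frac{\kappa\|B\|}{|D_j|}.$$

By fact 3, outside a negligible event at most one $e_j$ lies within $\kappa^{2/3}$ of $E$. In that case $|Y|\le\ell^C\kappa^{4/3}/D_*$. Thus $\{|Y|>\frac12\}$ is negligible. Since $\ln|1+Y|$ is tame, $\mathbb E\big|\ln|1+Y|\big|=O(\kappa)$.

Outside these events, Eq. (19) also gives $|T_Qy|\le C(1+\kappa\ell/D_*)$, with $D_*$ taken for $B_0$. The choices $y=1,i$ prove the claim about $\|T_Q\|$.

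It remains to average $\sum_j\ln|D_j/(E-e_j)|$. A primitive of $\ln|u-\zeta|-\ln|u|$ is

$$-\mathrm{Re}\Big[\zeta\int_0^1\log(u-\tau\zeta)\,d\tau\Big]=-\mathrm{Re}(\zeta\log u)+O(|\zeta|^{3/2}|u|^{-1/2}).$$

The estimate holds because $u-\tau\zeta$ stays in the closed upper half-plane. Equations (14), (16) and (17) now give

$$\mathbb E\ln\left|\frac{\det(E-h_Q-\kappa B)}{\det(E-h_Q)}\right|=-\kappa\,\mathrm{Re}\,\mathrm{Tr}(BG_Q)+O(\kappa).$$

Subtracting the two cases gives $\mathbb E\ln|T_Qy|=-\kappa\,\mathrm{Re}(\omega^*G_Q\,\mathrm{Im}\,\omega)+O(\kappa)$. By Lemma 2 and $e^{2ik}\ne1$,

$$\omega^*G_Q\,\omega=q\sum_ne^{-ikn}G(n)+O(1),\qquad\omega^*G_Q\,\bar\omega=O(1).$$

Since $\mathrm{Im}\,\omega=(\omega-\bar\omega)/2i$, Eq. (18) follows. ∎

*Proof of Eq. (2).* We must show that joining blocks changes little. Write $T_{p,p'}$ for the transfer matrix of $(p,p']\times[-\ell,\ell]^{d-1}$, and put

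$$T=T_{p,p+\ell},\qquad Z=T_{p,p+r}^{-1}\,T_{p-r,p+r}\,T_{p-r,p}^{-1}.$$

For $n>p+r$, replace $M_n$ by its version in the box starting at $p$. For $p<n\le p+r$, use the box starting at $p-r$. Outside a negligible event, each error is below $\kappa^3$ by Eq. (11), and the partial products in each group have norm at most $\kappa^{-1/4}$ by Lemma 3. The identity used in Eq. (12) then yields

$$M_{p+\ell}\cdots M_{p+1}=T\,[Z+O(\kappa)].$$

The variable $\mathcal D=\big|\ln|y_{p+\ell}|-\ln|Ty_p|\big|$ is tame. Outside a negligible event it obeys

$$\mathcal D\le C|\ln\kappa|\,\min\{1,\|T\|^2(\|Z-1\|+\kappa)\}.\tag{20}$$

Let $|g|_1$ be the sum of $|g(m,n)|$ over axis sites. If $\kappa|g_Q|_1\le\frac12$, Eq. (5) gives $\|T_Q-1\|\le2\kappa|g_Q|_1$. With $s=1-\alpha/4$, fact 1 therefore implies

$$\mathbb P(\|T\|>2)\le C\ell\kappa^s,\qquad\mathbb E\min\{1,\|Z-1\|\}^s\le Cr\kappa^s.$$

We bound the mean of the minimum in Eq. (20) on three events.

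- On $\{\|T\|\le2\}$, the contribution is $O(r\kappa^s)$.
- On $\{\|T\|>2,\ \|Z-1\|\le\sqrt\kappa\}$, it is $O(\ell\kappa^{s+1/4})$, since $\|T\|\le\kappa^{-1/8}$.
- On the remaining event, let $Q$ be the box of $T$, and let $Q'$ be $Q$ without its first $r$ layers. Either $\kappa|g_Q-g_{Q'}|_1>\frac14$ or $\kappa|g_{Q'}|_1>\frac14$. The first has probability $O(r\kappa^s)$ by Eq. (4). The second is independent of $Z$, so jointly with $\|Z-1\|>\sqrt\kappa$ it has probability $O(\ell r\kappa^{3s/2})$.

Hence $\mathbb E\mathcal D=O(\kappa^s|\ln\kappa|^3)$. Since $y_p$ is independent of $T$, Eqs. (13) and (18) give

$$\gamma=\pi\kappa A/2+O(\kappa^s|\ln\kappa|^3/\ell)=\pi\kappa A/2+O(\kappa^{1+\alpha/2}).\qquad∎$$

*Proof that $A>0$ for $|E|<E_*$.* Let $u(x)=\sum_mg(x,m;z)e^{ikm}$, with $z=E+i\varepsilon$. The identity $-\mathrm{Im}\,g=\varepsilon g^*g$ and translation invariance give

$$-\mathrm{Im}\sum_ne^{-ikn}G(n)\ge\varepsilon\,\mathbb E|u(0)|^2=\mathbb E\Big[-\mathrm{Im}\,g(0,0)\,\frac{|u(0)|^2}{\|g\delta_0\|^2}\Big].$$

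Write $g(x,x)=1/(\beta_x-V_x)$. Neither $\beta_0$ nor the ratio above depends on $V_0$. By fact 1, $g\delta_0$ and $u(0)$ converge in probability as $\varepsilon\downarrow0$. Integrating over $V_0$ and applying Fatou's lemma gives, at $z=E$,

$$A\ge V^{-1}\,\mathbb E\big[1_{|\beta_0|<V/2}\,|u(0)|^2/\|g\delta_0\|^2\big].$$

We show that $u(0)\ne0$ almost surely and that $\mathbb P(|\beta_0|<V/2)>0$.

The quantity $u(0)$ is fractional-linear in each $V_x$. Up to null sets, its vanishing is therefore a tail event, of probability zero or one. Suppose the probability is one. Then $u$ vanishes on the whole axis, is polynomially bounded, and solves $(E-h)u=0$ off the axis. Fact 1 on large boxes with the axis removed forces $u\equiv0$. This contradicts $(E-h)u(n)=e^{ikn}$.

Next, for a large cube $Q$ write $g|_Q=(E-h_Q-\Sigma)^{-1}$. The real symmetric matrix $\Sigma$ has rank $O(|\partial Q|)$ and is independent of the potentials in $Q$. The hopping matrix on $Q$ has at least $c|Q|$ eigenvalues in $(E-V/2,E+V/2)$, and adding $\Sigma$ leaves at least one there. So $\det(E-h_Q-\Sigma)$ vanishes at some constant potential inside the open cube of potentials.

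This determinant is nonconstant and multi-affine, hence harmonic, so it takes both signs. It therefore changes sign along some coordinate $V_x$, for an open set of the other coordinates. The root is $\beta_x$. Translation invariance completes the proof of (a). ∎

***Suppressed localization in the un-overlapped regime:*** For $|E|>E_*$, Eq. (11) holds in every realization. We can then apply the phase method of Pastur and Figotin [16], developed for correlated scalar potentials in Refs. [17, 18], to the matrices $M_n$. Write

$$M_ny=a_n(y+b_ne^{-2ikn}\bar y),\qquad\theta_n=2\arg a_n,\qquad w_n=e^{-2ikn}\bar y_{n-1}/y_{n-1}.$$

The variables $b_n,\theta_n$ are stationary and $O(\kappa)$, and $|a_n|^2(1-|b_n|^2)=1$. Expanding,

$$\ln|y_n/y_{n-1}|=\tfrac12|b_n|^2+\mathrm{Re}(b_nw_n)-\tfrac12\mathrm{Re}(b_n^2w_n^2)+O(\kappa^3),\tag{21}$$

$$\mu_n:=e^{2ik}w_{n+1}-w_n=\bar b_n-i\theta_nw_n-b_nw_n^2+O(\kappa^2).\tag{22}$$

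Let $\langle\cdot\rangle$ be the Cesàro limit in $n$ of expectations, along a subsequence where all the limits below exist.

The phase $w_n$ equals $e^{-4ikr}w_{n-2r}+O(\kappa r)$, and $w_{n-2r}$ depends only on $y_0$ and on layers before $n-2r$. Let $Y_n$ be a product of $\nu\le2$ factors $b,\bar b,\theta$ at sites within $r$ of $n$. Equation (11) then gives

$$\langle Yw^p\rangle=\mathbb EY\,\langle w^p\rangle+O(\kappa^{\nu+1}r).\tag{23}$$

By Eq. (22), $\langle w^p\rangle=O(\kappa)$ whenever $e^{2ikp}\ne1$. This controls $\langle w\rangle$ always, and $\langle w^2\rangle$ unless $k=\pi/2$.

At $k=\pi/2$, we have $w_{n+1}^2=(w_n+\mu_n)^2$, so $\langle w\mu\rangle=O(\kappa^2)$. Since $\langle w\rangle$ and $\langle w^3\rangle$ are $O(\kappa)$, Eq. (23) gives $\mathbb E\theta\,\langle w^2\rangle=O(\kappa^2r)$. We show below that $|\mathbb E\theta|\ge c\kappa$. Thus $\langle w^2\rangle=O(\kappa r)$ in all cases, and the third term of Eq. (21) contributes $O(\kappa^3r)$.

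Split $b=\mathbb Eb+\tilde b$ in the second term. Averaging Eq. (22) gives $(e^{2ik}-1)\langle w\rangle=\mathbb E\bar b+O(\kappa^2r)$, so

$$\mathrm{Re}(\mathbb Eb\,\langle w\rangle)=-\tfrac12|\mathbb Eb|^2+O(\kappa^3r).$$

In $\langle\tilde bw\rangle$, insert $w_n=e^{-2ikr}w_{n-r}+\sum_{j=1}^re^{-2ikj}\mu_{n-j}$. The first term contributes $O(e^{-cr})$. By Eq. (23), only the part $\bar b_{n-j}$ of each $\mu_{n-j}$ contributes more than $O(\kappa^3r)$. Collecting terms,

$$\gamma=\tfrac12\sum_{|j|\le r}e^{-2ikj}\,\mathbb E\big[\tilde b_j\overline{\tilde b_0}\big]+O(\kappa^3r^2).\tag{24}$$

The Neumann series for $R$ gives $b_n=\kappa b_n'+O(\kappa^2)$ and $\theta_n=\kappa\theta_n'+O(\kappa^2)$. At $\kappa=0$, Eq. (7) says that $X_n$ is the difference of consecutive half-space resolvents. The first-order terms therefore telescope:

$$\sum_{n=1}^Le^{-2ikn}b_n'=-\tfrac i2F_L+O(1),\qquad\sum_{n=1}^L\theta_n'=\sum_{m,n=1}^Le^{-ik(m-n)}g(m,n)+O(1).$$

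The operator $g(E)$ is definite and bounded away from zero, so the second identity gives $\mathbb E\theta'\ne0$, as needed. The first identity, with the exponential decay of correlations of $b'$, shows that $S$ exists. It turns Eq. (24) into $\gamma=\kappa^2S/8+O(\kappa^3r^2)$, which is Eq. (3).

To prove $S>0$, use

$$\partial F_L/\partial V_x=\Big(\sum_{m=1}^Le^{-ikm}g(x,m)\Big)^2.\tag{25}$$

Let $g_k$ be $\sum_me^{-ikm}g(0,m)$ at zero potential. It is nonzero by definiteness. Take a sufficiently large fixed cube centered at an axis site $n$ far inside $[1,L]$. If the potentials in it are small enough, Eq. (25) at $x=n$ lies within $|g_k|^2/2$ of $e^{-2ikn}g_k^2$, whatever the other potentials are.

The conditional mean of $F_L$ given this cube thus has variance at least $c$. There are $cL$ disjoint such cubes, and their centered conditional means are orthogonal. Bessel's inequality gives $\mathrm{Var}F_L\ge cL$, proving (b). All these bounds are locally uniform in $E\ne\Delta$. ∎

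For $d=1$, Eq. (25) also gives an explicit form of Eq. (3). Here $g_k=(E-2t_1\cos k)^{-1}$. The resolvent identity and $\|g\|_{\infty\to\infty}\le(|E|-E_*)^{-1}$ give

$$\Big|\sum_me^{-ik(m-x)}g(x,m)-g_k\Big|\le\epsilon|g_k|,\qquad\epsilon=\frac{V}{2(|E|-E_*)}.$$

Subtract $g_k^2\sum_{x=1}^L e^{-2ikx}V_x$ from $F_L$ and apply the Efron–Stein inequality to the remainder. This yields $|\sqrt{12S}/(Vg_k^2)-1|\le2\epsilon+\epsilon^2$. For small $\epsilon$, therefore,

$$\lim_{t_v\to0}\frac{\xi^{-1}}{t_v^4}=\frac{V^2\,[1+O(\epsilon)]}{[96t^2-24(E-\Delta)^2]\,[\Delta+(1-t_1/t)(E-\Delta)]^4}.\tag{26}$$

Equation (1) is the large-$|\Delta|$ limit of this formula. The hopping $t_1$ drops out of the leading term at $E=\Delta$, the energy at which Ref. [3] found almost no dependence on it.

***Pure point spectrum:*** By (a) and (b), $\gamma>0$ throughout $I$ for small $t_v$. Fix $E\in I$ and take $f=\delta_x$. The source in Eq. (8) vanishes for $n<x_1$. By Lemma 1, it almost surely decays as $n\to\infty$ at an exponential rate much larger than $\gamma$.

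Oseledets' theorem supplies two transverse directions, decaying at $+\infty$ and $-\infty$ respectively. Variation of constants then gives a solution of Eq. (8) with $|y_n|\le e^{-\gamma|n|+o(|n|)}$. By Lemma 1 and Borel–Cantelli,

$$\phi=\sum_nX_n(Uy_{n-1}+f)$$

converges and decays exponentially in all directions. So does $\psi=(E-h)\phi-f$.

This pair solves the coupled equations. In a finite box ending at layer $N$, with the same $y_0$, that is the content of Eq. (7). The value of $\phi$ at a site $x'$ involves only the terms $x'_1\le n\le N$. We may therefore send the left end and the width to infinity by Lemma 1, and then send $N\to\infty$.

Hence, for each $E\in I$, $\delta_x$ almost surely lies in the range of $E-H$, where $H$ is the coupled Hamiltonian. Since $V_x$ has a density, the Simon–Wolff criterion [19] then makes the spectral measure of $\delta_x$ almost surely pure point in $I$. The host vectors generate the whole space under $H$, because $t_v\ne0$. This proves (c). ∎

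***Conclusion and discussion:*** The two regimes observed in Ref. [3] obey different laws, $\xi\propto t_v^{-2}$ and $\xi\propto t_v^{-4}$, and the exponent changes exactly at the spectral edge of the host. Equation (2) equals the golden-rule attenuation rate into an absorbing continuum, although the host is an insulator and absorbs nothing. Its coefficient vanishes continuously at the edge, in agreement with the crossover picture of Ref. [3].

The results are asymptotic in $t_v$. They do not give the leading behavior in the shrinking energy window near $\pm E_*$ where the two mechanisms compete. For $d\ge2$ we used strong disorder, and extending Lemma 1 to the whole localized phase of the host is left open.
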